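\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathcal G}
\newcommand{\GP}{(\mathcal G_k,\mathcal P_k)}
\newcommand{\J}{\mathcal J}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\ad}{ad}

\title{$n$-quasi-isotopy and Milnor's invariants: the width of the gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 57K10; Secondary: 57M05, 20F14, 20F18, 20F40}
\keywords{$k$-quasi-isotopy, Milnor $\bar\mu$-invariants, Cochran derived invariants, peripheral structure, Magnus expansion, string links}

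\begin{document}

\begin{abstract}
Melikhov and Mikhailov studied the invariants that fall in the gap between $k$-quasi-isotopy of links and isomorphism of certain quotients $\G_k$ of their groups, taken with the peripheral structure. We show that every $\bar\mu$-invariant in which each index occurs at most $2k+1$ times is invariant under $k$-quasi-isotopy. No other $\bar\mu$-invariant is, apart from functions of the linking numbers. We also show that Cochran's invariant $\beta^j$ falls in the gap if and only if $\frac23k+1\le j\le k$. For integer-valued $\bar\mu$-invariants with one frequent index, the gap begins at about $\frac43k$ entries of that index. For $k=1$ we list all $\bar\mu$-invariants in the gap, starting with $\bar\mu(111222)$. These results extend the main theorem of Melikhov and Mikhailov and correct its lower bounds.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon mS^1\to S^3$ be a PL map of $m$ disjoint circles whose only double point $P_0$ is a self-intersection of a component. It is a \emph{$k$-quasi-embedding} if one can find compact polyhedra $P_1\subset\dots\subset P_k$ missing the other components, and arcs $T_0\subset\dots\subset T_{k-1}$ in the singular circle, with the following property. For each $j<k$, the arc $T_j$ contains $f^{-1}(P_j)$, and $P_j\cup f(T_j)$ lies in $P_{j+1}$ and is null-homotopic there. Ambient isotopies and crossing changes through such maps generate the relation of \emph{$k$-quasi-isotopy} \cite{MR1}. For $k=0$ it is link homotopy. We assume throughout that $k\ge1$.

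We say that a multi-index $I$ \emph{contains} $J$ if $J$ is a subsequence of a cyclic permutation of $I$. Milnor's invariant $\bar\mu(I)$ is the coset $\mu(I)+\Delta(I)\Z$, where $\Delta(I)$ is the g.c.d.\ of the $\mu(J)$ with $J$ properly contained in $I$ \cite{Mi}. Thus equality of two values of $\bar\mu(I)$ includes equality of their moduli. Let $r(I)$ be the largest number of entries of $I$ occupied by one index, and write $1^n$ for $n$ consecutive entries $1$. We call $I$ \emph{degenerate} if all its entries, with at most one exception, are equal. In that case $\bar\mu(I)$ is zero or a function of one linking number.

Two families of $\bar\mu$-invariants are known to be invariant under $k$-quasi-isotopy. Melikhov and Repov\v s proved this for those of length $\le 2k+3$, and also for Cochran's derived invariants $\beta^1,\dots,\beta^k$ \cite[Theorem 3.4, Corollary 3.6]{MR2}. Melikhov and Mikhailov proved it when one index occurs at most $k+2$ times and the others at most $k+1$ times \cite[Theorem 2.12a]{MM}. See \cite{Me} for a recent account. For the related notion of self $C_k$-equivalence, Fleming and Yasuhara found the exact condition, which is $r(I)\le k$ \cite{FY}.

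For an element $x$ of a group $G$, put $\langle x\rangle_0=G$, and let $\langle x\rangle_{j+1}$ be the normal closure of $x$ in $\langle x\rangle_j$. The group $\G_k(L)$ of \cite{MR1}, \cite{MM} is the quotient of the link group $\pi(L)$ by\footnote{Our conventions are $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$. Multiple commutators are left-normed.}
\[
\mu_k=\big\langle\,[x,x^g]\ \big|\ x\text{ is a meridian},\ g\in\langle x\rangle_k\,\big\rangle .
\]
It is nilpotent \cite[\S3]{MR1}. Its peripheral structure $\mathcal P_k$ consists of the pairs $(x_i,N_k(x_i)l_i)$, each taken up to conjugation. Here $x_i$ and $l_i$ are a meridian and the corresponding longitude of the $i$th component, and $N_k(x)\subset\G_k(L)$ is generated by the $[g^{-1},g^x]$ with $g\in\langle x\rangle_k$.

An invariant \emph{can be extracted} from $\GP$ if it agrees on any two links $L$, $L'$ with isomorphic pairs $\GP$. We say that the \emph{integer values} of $\bar\mu(I)$ can be extracted if this holds whenever $\Delta_L(I)=0$. An invariant of $k$-quasi-isotopy that cannot be extracted is said to \emph{fall in the gap}.

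\begin{theorem}\label{main}
a) A nondegenerate $\bar\mu(I)$ is invariant under $k$-quasi-isotopy if and only if $r(I)\le 2k+1$.

b) Cochran's invariant $\beta^j$ falls in the gap if and only if $\frac23k+1\le j\le k$.

c) Every nondegenerate $\bar\mu(I)$ with
\[
\tfrac{4k+7}3<r(I)\le 2k+1
\]
falls in the gap; if $I$ involves only two distinct indices, the lower bound is to be satisfied by $2\lfloor r(I)/2\rfloor$. On the other hand, if $r(I)\le\frac{4k+7}3$ and at most one index occurs more than $k+1$ times, then the integer values of $\bar\mu(I)$ can be extracted.

d) For $k=1$, the invariant $\bar\mu(I)$ falls in the gap if and only if $r(I)=3$ and at least two indices occur three times. For $k\ge2$, the invariant $\bar\mu(1^{k+3}2^{k+3})$ falls in the gap.

e) Let $n=r(I)$, and let at most one index occur more than $k+1$ times. If there is no prime power in $[2k+5-n,\,n]$, then $\bar\mu(I)$ can be extracted. On the other hand, if $k+3\le n\le 2k+1$ and there is a prime in $[k+2,\,n]$, then $\bar\mu(1^n234)$ falls in the gap.
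\end{theorem}

\begin{remark}
Part (a) includes both known families and allows any length up to $m(2k+1)$. Parts (b)--(e) should be compared with \cite[Theorem 1.2b,c]{MM}. For $k\ge3$, that theorem places in the gap the invariants $\beta^{\lfloor k/2\rfloor+2},\dots,\beta^k$, and the nonzero two-component $\bar\mu(I)$ of length $\le 2k+3$ with $r(I)\ge k+3$. Here the length and the number of components are unrestricted, and $\bar\mu$-invariants appear in the gap for every $k\ge1$.

The lower bounds of \cite{MM} turn out to be too small in general. By Theorem \ref{beta}, $\beta^4$ can be extracted for $k=5$. By (e), $\bar\mu(1^{22}\,2\,2)$ can be extracted for $k=19$. The assertion of \cite{MM} that $\beta^k$ falls in the gap for all $k\ge3$ is confirmed by (b).
\end{remark}

\begin{proof}[Proof of \ref{main}]
Part (a) is Theorem \ref{inv}. Parts (c)--(e) follow from it and from Theorems \ref{ext} and \ref{nonext}. The invariant $\beta^j$ is preserved by $k$-quasi-isotopy for $j\le k$ by \cite{MR2}. It is not preserved for $j>k$, because it is nonzero on the $j$th Milnor link, which is $(j-1)$-quasi-isotopic to the unlink \cite[\S\S1.2, 3]{MR2}. So (b) follows from Theorem \ref{beta}.
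\end{proof}

\begin{example}
The discrepancy with \cite{MM} originates in Lemma 2.4 of that paper. According to it, a left-normed commutator with $k+2$ entries of one meridian $x$ vanishes in $\G_k$. Its proof needs the subgroups $\langle x\rangle_j$ to be normal, which they need not be for $j\ge2$.

Take $k=2$ and the unlink with meridians $x,y,z$. The Magnus expansion of $[y,x,x,z,x,x]$ contains $XYXXZX$ with coefficient $-2$. This word has no heavy factor in the sense of \S3, so the commutator is nontrivial in $\G_2$ by Lemma \ref{magnus}. We use none of the results of \cite[\S2]{MM} below.
\end{example}

Theorem \ref{main} does not decide extractability for every multi-index. Theorem \ref{crit} reduces this question to linear algebra in the case of first non-vanishing invariants. What remains open is stated in Problem \ref{problem}.

\section{Crossing changes and $\bar\mu$-invariants}

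We begin with notation. Let $F$ be the free group on $x_1,\dots,x_m$, let $\gamma_n$ denote the terms of the lower central series, and let $A_i$ be the normal closure of $x_i$. The Magnus expansion $M$ sends $x_i$ to $1+X_i$, and we identify multi-indices with words in the $X_i$. If $g\in\gamma_nA_i$, then every word of $M(g)-1$ contains $X_i$ at least $n$ times.

Choose meridians $x_i$ of $L$ and an integer $q$ much larger than all lengths under consideration. Let $l_i\in F$ represent the zero-framed longitudes in $\pi(L)/\gamma_q$. Then $\mu(Ji)$ is the coefficient of $J$ in $M(l_i)$. By \cite[Theorems 4--6]{Mi},
\[
\pi(L)/\gamma_q=\langle x_1,\dots,x_m\mid [x_1,l_1],\dots,[x_m,l_m],\ \gamma_qF\rangle ,
\]
and the coset $\bar\mu(I)$ is independent of the choices and unchanged by cyclic permutations of $I$.

Given $L$ and $I$, put $\Delta=\Delta_L(I)$. Let $S$ be the set of all words properly contained in $I$, including those of length $\le1$. The series whose coefficients at all words of $S$ are divisible by $\Delta$ form a two-sided ideal $\fd$. Since $M([x_i,l_i])-1$ is a unit times $X_iM(l_i)-M(l_i)X_i$, we have
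\begin{equation}\label{rel}
M([x_i,l_i])\in1+\fd,\qquad M(\gamma_qF)\subset1+\fd .
\end{equation}
Thus $M$ is well defined on $\pi(L)$ modulo $\fd$.

\begin{theorem}\label{inv}
If $r(I)\le2k+1$, then $\bar\mu(I)$ is invariant under $k$-quasi-isotopy. If $I$ is nondegenerate and $r(I)\ge2k+2$, then $\bar\mu(I)$ distinguishes the unlink from some link $k$-quasi-isotopic to it.
\end{theorem}

A crossing change is effected by $\pm1$-surgery on a \emph{crossing circle}. This is the boundary of a small disk meeting the two strands with opposite signs. The theorem rests on the following two statements. The first is essentially contained in the proof of \cite[Theorem 3.2]{MR1}.

\begin{lemma}\label{circle}
Let $L$ be a resolution of a $k$-quasi-embedding $f$ with double point on the first component. Then the crossing circle represents an element of $\gamma_{k+1}A_1\subset\pi(L)$.
\end{lemma}

\begin{proof}
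After discarding components, we may assume that the $P_j$ are connected. Put $V_k=S^3$, and let $U_k$ be an open regular neighborhood of $P_k$ missing the other components. For $j=k-1,\dots,0$, choose open regular neighborhoods $V_j\subset U_{j+1}$ of $P_j\cup f(T_j)$ and $U_j\subset V_j$ of $P_j$. Take $U_j$ so small that $f^{-1}(U_j)$ lies in the component of $f^{-1}(V_j)$ containing $T_j$. We may assume that the resolution, the crossing circle $c$, the base point and a meridian $x$ are all in the ball $U_0$.

Let $H_j$ be the image of $\pi_1(V_j\setminus L)$ in $\pi(L)$. For $j<k$, a loop in $V_j\setminus L$ is null-homotopic in $U_{j+1}$. So it is a product of meridians of $L\cap U_{j+1}$. This set lies in one component of $L\cap V_{j+1}$, so those meridians are conjugate to $x^{\pm1}$ in $H_{j+1}$. By downward induction, $H_j\subset\langle x\rangle_{k-j}$. Hence $c$ is conjugate to $x^{-1}x^g=[x,g]$ for some $g\in H_0\subset\langle x\rangle_k$.

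Finally, the identity $x^g=x[x,g]$ shows by induction that
\begin{equation}\label{sub}
\langle x\rangle_j\subset\langle x\rangle\,\gamma_jA_1,\qquad [x,\langle x\rangle_j]\subset\gamma_{j+1}A_1\qquad(j\ge1).
\end{equation}
The case $j=k$ gives the lemma.
\end{proof}

The doubling in the next statement is of the same kind as in Lin's theorem on $k$-cobordism \cite{Lin} and in \cite[Theorem 3.4]{MR2}. Those results count all entries of a multi-index, whereas we count the entries of one index.

\begin{proposition}\label{surgery}
Let $L'$ be obtained from $L$ by $\pm1$-surgery on an unknot $c$ representing an element of $\gamma_{k+1}A_1\subset\pi(L)$. If $I$ has at most $2k+1$ entries $1$, then $\bar\mu_{L'}(I)\subset\bar\mu_L(I)$.
\end{proposition}

\begin{proof}
Give $c$ the index $0$, and let $z$ be its meridian. Let $w(x,z)$ and $l_j(x,z)$ be words representing the longitudes of $L\cup c$, where $x=(x_1,\dots,x_m)$. Let $\nu(\cdot)$ denote their Magnus coefficients. We use the words $l_j(x,1)$ for $L$. All congruences between integers below are modulo $\Delta=\Delta_L(I)$.

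We first claim that
\begin{equation}\label{nu}
\begin{gathered}
\nu(K)\equiv0\ \text{ for every cyclic permutation $K$ of $J0$,}\\
\text{if $J\in S$ is nonempty and has at most $k$ entries $1$.}
\end{gathered}
\end{equation}
The word $w(x,1)$ represents $c$ in $\pi(L)/\gamma_q$, so \eqref{rel} gives $\nu(J0)\equiv0$. A multi-index of length $\ge2$ properly contained in $J0$ either lies in $S$ or is a shorter instance of \eqref{nu}. By induction, $\Delta$ divides $\Delta_{L\cup c}(J0)$. Cyclic symmetry for $L\cup c$ now proves the claim.

The group $\pi(L')$ is obtained from $\pi(L\cup c)$ by setting $z$ equal to the longitude of $c$ or to its inverse. Since $c$ has zero linking number with every component, framings are unchanged, and $w$ lies in the commutator subgroup. Therefore $\zeta\equiv\zeta'$ modulo $\gamma_i$ implies $w(x,\zeta)\equiv w(x,\zeta')$ modulo $\gamma_{i+1}$. So $q$ iterations of $\zeta\mapsto w(x,\zeta)^{\mp1}$, starting from $1$, produce a word $\zeta\in F$ representing $z$ in $\pi(L')/\gamma_q$. We use the words $l_j(x,\zeta)$ for $L'$.

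Let $\fd'$ be the sum of $\fd$ and the ideal of series all of whose words have at least $k+1$ letters $X_1$. We have $M(w(x,1))\in1+\fd'$. By induction on the number of iterations, $M(\zeta)\in1+\fd'$.

Now let $Kj$ be contained in $I$. The difference $\mu_{L'}(Kj)-\mu_L(Kj)$ is a sum over the factorizations $K=K_0V_1K_1\cdots V_pK_p$ with $p\ge1$ and all $V_i$ nonempty. The corresponding term is
\[
\nu(K_0\,0\,K_1\cdots0\,K_p\,j)\ \prod_{i=1}^p\big(\text{coefficient of $V_i$ in }M(\zeta)\big).
\]
Each $V_i$ lies in $S$, so the term is $\equiv0$ unless each $V_i$ has at least $k+1$ entries $1$. Since $I$ has at most $2k+1$ such entries, this forces $p=1$. It also leaves at most $k$ entries $1$ in the word $K_1jK_0\in S$. Then the first factor is $\equiv0$ by \eqref{nu}.

Thus $\mu_{L'}(J)\equiv\mu_L(J)$ for all $J$ contained in $I$, which proves the assertion.
\end{proof}

\begin{proof}[Proof of \ref{inv}]
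For the first assertion, apply \ref{circle} and \ref{surgery} to each crossing change in both directions.

For the second, we use the $(k+1)$th Milnor link. It has $\bar\mu(1^{2k+2}22)=\pm1$ \cite{Mi}, and one crossing change through a $k$-quasi-embedding turns it into the unlink (\cite[\S1.2]{MR2}, \cite[\S3]{Me}). By the first assertion, all its shorter invariants vanish. So the leading term of $M(l_2)-1$ is a Lie element, and its part linear in $X_2$ is $\pm(\ad X_1)^{2k+2}X_2$. Hence
\[
\bar\mu(1^a\,2\,1^b\,2)=\pm\tbinom{2k+2}a\ne0\qquad(a+b=2k+2).
\]
By \ref{circle} and \ref{surgery}, the crossing change takes place on the first component. Replacing the second component by two close zero-framed parallels, we get a three-component link that is still $k$-quasi-isotopic to the unlink. Its invariant $\bar\mu(1^a\,2\,1^b\,3)$ has the value displayed above, by \cite[Theorem 7]{Mi}.

After renumbering, $I$ contains one of these multi-indices. Add split unknots if necessary. The resulting link has $\Delta(I)\ne0$ or $\mu(I)\ne0$, unlike the unlink.
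\end{proof}

\section{The Magnus expansion of $\mu_k$}

\begin{theorem}\label{ext}
Let $n=r(I)$, and suppose that at most one index occurs in $I$ more than $k+1$ times.

a) If $3n\le4k+7$, then the integer values of $\bar\mu(I)$ can be extracted from $\GP$.

b) If there is no prime power in $[2k+5-n,\,n]$, then $\bar\mu(I)$ can be extracted from $\GP$.
\end{theorem}

For $n\le k+2$ the interval in (b) is empty, and we recover \cite[Theorem 2.12a]{MM}.

Regard $F$ as the group of the unlink. Since $F/\mu_k$ is nilpotent, we may assume from now on that $\gamma_{q-1}F\subset\mu_k$. The nilpotent group $\G_k(L)$ is generated by the $x_i$, so it is a quotient of $F/\mu_k$. By Milnor's presentation, the kernel $K(L)$ of $F\to\G_k(L)$ is normally generated by $\mu_k$ and the $[x_i,l_i]$.

Let $g\in\langle x_i\rangle_k\subset\G_k(L)$ and $h=[g,x_i]$. Then $h\in\langle x_i\rangle_{k+1}$, so $h$ commutes with $x_i$. By \eqref{sub}, $h\in\gamma_{k+1}A_i$ and $g^{-1}=x_i^eg'$ with $g'\in\gamma_kA_i$. Hence
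\[
[g^{-1},g^{x_i}]=[g^{-1},h]=[g',h]\in\gamma_{2k+1}A_i .
\]
Thus $N_k(x_i)\subset\gamma_{2k+1}A_i$. If $L'$ has the same $\GP$ as $L$, and its meridians are chosen to correspond to those of $L$, it follows that
\begin{equation}\label{same}
l_i'\in l_i\,K(L)\,\gamma_{2k+1}A_i .
\end{equation}

Fix a generator $x=x_i$ and put $X=X_i$. Write $\ad P=XP-PX$, and let $|V|$ be the number of letters $X$ in a word $V$. Let $C^n$ be the closed additive span of the elements $\ad^eV$, where $V$ is a word involving a letter other than $X$ and $2e+|V|\ge n$. Let $\fM=\fM_i$ be the closed two-sided ideal generated by $C^{2k+3}$.

\begin{lemma}\label{magnus}
$M(\mu_k)\subset1+\fM_1+\dots+\fM_m$.
\end{lemma}

\begin{proof}
Multiplication by $X$ on either side commutes with $\ad$, so $C^n$ is a $\Z[[X]]$-bimodule. Clearly $\ad C^n\subset C^{n+2}$. Every word occurring in $C^{2j-1}$ has at least $j$ letters $X$, whence $C^{2j-1}C^{2j'-1}\subset C^{j+j'}$. In particular, $B_j=\Z[[X]]+C^{2j-1}$ is a closed subring.

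We have $M(\langle x\rangle_1)\subset B_1$. Suppose that $M(\langle x\rangle_j)\subset B_j$, and let $g\in\langle x\rangle_j$. Then
\[
M(x^g)=1+X+M(g^{-1})\ad M(g)\in1+X+B_jC^{2j+1}\subset1+X+C^{2j+1}.
\]
Thus $M(\langle x\rangle_{j+1})\subset B_{j+1}$, and the displayed inclusion holds for all $j\ge1$. For $j=k$ it gives $\ad M(x^g)\in C^{2k+3}$. It remains to note that $M([x,x^g])-1$ is a unit times $\ad M(x^g)$.
\end{proof}

Let $W$ be a nonempty word that begins and ends with letters other than $X$. The \emph{weight} of $X^\alpha WX^\beta$ is $2\alpha+|W|+2\beta$. A word of weight at least $2k+3$ is \emph{heavy}; it has at least $k+2$ letters $X$. Every word of $\ad^eV$ has weight at least $2e+|V|$. So every word occurring in $\fM$ has a heavy factor, that is, a heavy subword of consecutive letters.

We need finer information as well. For a series $P$ and commuting variables $u,v$, put
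\[
P_W=\sum_{\alpha,\beta}\big(\text{coefficient of $X^\alpha WX^\beta$ in }P\big)\,u^\alpha v^\beta .
\]
For a form $f(u,v)$, let $\varphi_{\alpha\beta}(f)$ be the coefficient of $\xi_1^\alpha\xi_2^\beta$ in $f(1+\xi_1,1+\xi_2)$. For instance,
\begin{equation}\label{binom}
\varphi_{\alpha\beta}(\Sigma_a)=\binom a{\alpha+\beta+1},\qquad\text{where }\ \Sigma_a=\frac{u^a-v^a}{u-v}.
\end{equation}
For $k+2\le d\le 2k+2$, call $\varphi_{\alpha\beta}$ \emph{$d$-admissible} if $\alpha,\beta\ge d-k-1$ and $\alpha+\beta\le2k+2-d$.

\begin{lemma}\label{forms}
Let $P\in\fM$ and $d\le2k+2$, and let $f$ be the component of $P_W$ of degree $d-|W|$. If $d\le k+1$, then $f=0$. Otherwise $f$ is the sum of a multiple of $(u-v)^{2k+3-d}$ and of monomials having an exponent $\le d-k-2$. In particular, all $d$-admissible functionals vanish on $f$.
\end{lemma}

\begin{proof}
We may assume that $P=U(\ad^eV)U'$, where $U,V,U'$ are words and $2e+|V|\ge2k+3$. We may also assume that $P$ has degree $d$ in $X$. Then $d\ge e+|V|\ge k+2$ and $e\ge2k+3-d$.

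If $U$ and $U'$ are powers of $X$, then $(u-v)^e$ divides $P_W$. If $U$ involves another letter, then the initial power of $X$ in every word of $P$ lies in $U$. Its exponent is thus at most $|U|\le d-k-2$. The case of $U'$ is symmetric.
\end{proof}

For every integer $s\ge2$ there is a prime power in $(s,\frac32s]$. For $s\ge25$ there is even a prime in $(s,\frac65s)$ \cite{Na}, and smaller $s$ are checked directly. Suppose that $n=k+3+i$ with $i\ge0$, and that there is no prime power in
\[
[2k+5-n,\,n]=[k+2-i,\,k+3+i].
\]
Then $s=k+1-i\ge2$ and $\frac32s\ge k+4+i$, that is,
\begin{equation}\label{nagura}
k\ge5i+5 .
\end{equation}
The inequality $3n\le4k+7$ reads $3i\le k-2$, and it holds automatically for $n\le k+2$. So the hypothesis of \ref{ext}b implies that of \ref{ext}a.

\begin{proposition}\label{functional}
Let $a\ge1$ and $n=a+|W|$. Suppose that $3n\le4k+7$ and that $W$ has no factor $X^{a+1}$. Then there is an integer linear functional $\varphi$ on forms of degree $a-1$, with $\varphi(\Sigma_a)\ne0$, that vanishes on the component of $P_W$ of this degree for every $P\in\fM$. If there is no prime power in $[2k+5-n,\,n]$, one can arrange that $\varphi(\Sigma_a)=1$.
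\end{proposition}

\begin{proof}
If $n\le k+2$, the component is zero and any coefficient will do. So let $n=k+3+i$, where $0\le3i\le k-2$.

\emph{Case 1: $a\ge k+2-i$.} Apply Lemma \ref{forms} with $d=n-1$. By \eqref{binom}, the $d$-admissible functionals take on $\Sigma_a$ the values
\[
\tbinom as,\qquad 2i+3\le s\le k+1-i .
\]
The range is nonempty, and these numbers are nonzero.

Suppose that there is no prime power in the interval. Let $p$ be a prime, and let $Q\ge1$ be the largest power of $p$ not exceeding $a$. Since $a\le n$, we have $Q\le k+1-i$. By \eqref{nagura}, the range of $s$ has more than $2i+2$ elements. So it contains a multiple $s$ of $Q$, whether or not $Q\ge2i+3$. By Lucas's theorem, $p$ does not divide $\binom as$ for this $s$. Hence the values have g.c.d.\ $1$, and an integer combination of the functionals is as required.

\emph{Case 2: $a\le k+1-i=2k+4-n$.} It suffices to find a word $X^\alpha WX^\beta$ with $\alpha+\beta=a-1$ and no heavy factor; then $\varphi$ is the coefficient of $u^\alpha v^\beta$. Take $|\alpha-\beta|\le1$. The letters other than $X$ cut the word into blocks of $X$'s, possibly empty. Two blocks are outer and the rest are inner. We need only examine factors that begin and end with complete blocks. The weight of such a factor is its number of letters $X$ plus the lengths of its two end blocks. Put $b=|W|$.

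If both end blocks are outer, the weight is $(n-1)+(a-1)\le2k+2$. If both are inner, it is at most
\[
\min(2b,\,b+2a)\le\tfrac43n\le\tfrac19(16k+28)<2k+3 .
\]
Suppose that one is outer and the other is inner, of length $B\le\min(a,b)$. Then the weight is at most $a+b+B=n+B\le\frac32n\le2k+\frac72$. So the factor can be heavy only if its outer block has length exactly $a/2$, it contains all letters $X$ of $W$, and $n+B=2k+3$.

In that event $a$ is even and $2B=4k+6-2n\ge n-1$. If $n=2B$, then $a=B$ and $3B=2k+3$, which is impossible for even $a$. So $n=2B+1$ and $3B=2k+2$. Thus $B$ is even, and $B\le a\le B+1$ gives $a=B$. Hence $W$ has just two nonempty blocks, of lengths $B\ge2$ and $1$. Choose the shorter outer block to lie on the same side of the block $B$ as the block of length $1$. Then the factor joining the longer outer block to the block $B$ misses a letter $X$ of $W$, and no factor is heavy.
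\end{proof}

\begin{proof}[Proof of \ref{ext}]
Let $L'$ have the same $\GP$ as $L$, and put $\Delta=\Delta_L(I)$. In case (a) we assume $\Delta=0$. We show by induction on length that $\mu_{L'}(J)\equiv\mu_L(J)$ modulo $\Delta$ for all $J$ contained in $I$. This proves (a), and it proves (b) by symmetry in $L$ and $L'$.

The hypotheses on $I$ are inherited by $J$. If all entries of $J$ are equal, both sides vanish. Otherwise let $1$ be a most frequent index of $J$, and put $X=X_1$. Cutting at the beginning of a longest cyclic block of $X$'s, write a cyclic permutation of $J$ as $X^aW$, as in Proposition \ref{functional}. Put $P=M(l_1')-M(l_1)$.

By induction, $\Delta$ divides both $\Delta_L(J)$ and $\Delta_{L'}(J)$. By cyclic symmetry, the component of $P_W$ of degree $a-1$ is therefore congruent modulo $\Delta$ to
\[
\big(\mu_{L'}(J)-\mu_L(J)\big)\,\Sigma_a .
\]
By \eqref{same}, \eqref{rel} and Lemma \ref{magnus}, $P$ lies in $\fd+\fM_1+\dots+\fM_m$ up to words with more than $2k$ letters $X$. The words $X^\alpha WX^\beta$ with $\alpha+\beta=a-1$ lie in $S$. They have at most $2k$ letters $X$, since $\lfloor\frac{4k+7}3\rfloor\le2k+1$. They have at most $k+1$ copies of any other letter. So modulo $\Delta$ only $\fM_1$ contributes to their coefficients. Hence
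\[
\big(\mu_{L'}(J)-\mu_L(J)\big)\,\varphi(\Sigma_a)\equiv0\pmod\Delta,
\]
which completes the induction in both cases.
\end{proof}

\section{Links with the same $\GP$}

\begin{theorem}\label{nonext}
a) Suppose that $I$ contains one of the following multi-indices:
\begin{itemize}
\item[(i)] $1^a\,i\,1^b\,j$, where $i,j\ne1$, $3(a+b)\ge4k+8$, and either $i\ne j$ or $a+b$ is even;
\item[(ii)] $1^{k+3}2^{k+3}$;
\item[(iii)] a permutation of $111222$, provided that $k=1$.
\end{itemize}
Then $\bar\mu(I)$ distinguishes the unlink from some link with the same $\GP$.

b) If $n\ge k+3$ and there is a prime in $[k+2,\,n]$, then $\bar\mu(1^n234)$ cannot be extracted from $\GP$.
\end{theorem}

We work in $\Gamma=F/\gamma_q$, and regard $\mu_k$ and $K(L)$ as its subgroups. Let $\fL$ be the free nilpotent Lie algebra over $\Q$ of class $q-1$ on $X_1,\dots,X_m$. Embed $\Gamma$ in $\exp\fL$ by $x_i\mapsto\exp X_i$. Then $\log g$ and $M(g)-1$ have the same leading term.

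We use the standard facts of the Mal'cev correspondence (see \cite[Chapter 6]{Se}). For a subgroup $H\subset\Gamma$, the span $H_\Q$ of $\log H$ is a subalgebra, and each element of $\exp H_\Q$ has a positive power in $H$. The assignment $H\mapsto H_\Q$ respects intersections, normal closures, and products and commutators of normal subgroups. Mal'cev coordinates for $H$ are polynomial functions on $H_\Q$. This has the following consequence, in which ``sufficiently divisible'' means divisible by a suitable positive integer.
\begin{itemize}
\item[($*$)] If $f(t)$ is a polynomial with coefficients in $H_\Q$ and $f(0)=0$, then $\exp f(t)\in H$ for all sufficiently divisible $t$.
\end{itemize}

Put $\fa_0(X)=\fL$, and let $\fa_{j+1}(X)$ be the ideal of $\fa_j(X)$ generated by $X$. Then $\fm=(\mu_k)_\Q$ is the ideal generated by the $[X_i,\fa_{k+1}(X_i)]$. It is homogeneous in each variable, and it contains $(\ad X_i)^{k+2}\fL$.

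Call a system $\lambda=(\lambda_1,\dots,\lambda_m)$ of Lie elements \emph{cyclic} if $\sum_j[X_j,\lambda_j]=0$. Let $\lambda(Jj)$ denote the coefficient of $J$ in $\lambda_j$. Such systems are the usual description of the first non-vanishing $\bar\mu$-invariants \cite{Orr}, \cite{HM}.

\begin{theorem}\label{crit}
Let $I$ have length $n\ge3$, and let $r(I)\le2k+1$. The restriction of $\bar\mu(I)$ to links with vanishing $\bar\mu$-invariants of length $<n$ can be extracted from $\GP$ if and only if $\lambda(I)=0$ for every cyclic system of elements of $\fm$ of degree $n-1$.
\end{theorem}

Our examples will be closures of string links. A string link $\sigma$ has longitudes $l_j(\sigma)\in\Gamma$, which represent those of its closure. It induces an automorphism $x_j\mapsto x_j^{l_j(\sigma)}$ of $\Gamma$ fixing $x_1\cdots x_m$, and
\[
l_j(\sigma\tau)=l_j(\sigma)\,\sigma(l_j(\tau)).
\]
Habegger and Lin proved that every automorphism of $\Gamma$ that conjugates each $x_j$ and fixes $x_1\cdots x_m$ is induced by a string link \cite{HL2}. The automorphism determines the longitudes modulo $\gamma_{q-1}\Gamma$. This subgroup is central and lies in $\mu_k$, so we disregard it.

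\begin{lemma}\label{realize}
Let $R\subset\gamma_2\Gamma$ be a normal subgroup of $\Gamma$. Let $\lambda(t)$ be a cyclic system in $[\fL,\fL]$, polynomial in $t$, with $\lambda(0)=0$ and all $[X_j,\lambda_j(t)]\in R_\Q$. Then for every sufficiently divisible $t$ there is a string link $\tau$ with $l_j(\tau)\in\exp(\lambda_j(t))R$ for all $j$.
\end{lemma}

\begin{proof}
Put $g_j=\exp\lambda_j(t)$, $R_1=R$ and $R_{i+1}=[R_i,\Gamma]$. Consider the defect
\[
\delta=(x_1\cdots x_m)^{-1}x_1^{g_1}\cdots x_m^{g_m}.
\]
Modulo $(R_2)_\Q$ the elements $[X_j,\lambda_j]$ are central. There we have $x_j^{g_j}=x_j\exp[X_j,\lambda_j]$, and so $\delta=1$. By ($*$), $g_j\in\Gamma$ and $\delta\in R_2$ for sufficiently divisible $t$.

Suppose that $\delta\in R_{i+1}$. Replacing each $g_j$ by $g_jr_j$, with $r_j\in R_i$, multiplies $\delta$ by $\prod_j[x_j,r_j]$ modulo $R_{i+2}$. These products exhaust $R_{i+1}/R_{i+2}$, so we can achieve $\delta\in R_{i+2}$. Eventually $\delta=1$, and the theorem of Habegger and Lin applies.
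\end{proof}

\begin{lemma}\label{stack}
Let $L$ be the closure of $\sigma$. If all longitudes of $\tau$ lie in $K(L)$, then the closure $L'$ of $\sigma\tau$ has the same $\GP$ as $L$.
\end{lemma}

\begin{proof}
Put $K=K(L)$. Since $\sigma$ acts trivially on $\Gamma/K$, we have $l_j'\in l_jK$. Hence $[x_j,l_j']\equiv[x_j,l_j]$ modulo $[K,\Gamma]$. Thus $K(L')[K,\Gamma]=K$, and nilpotency gives $K(L')=K$. So the groups, the meridians and the longitudes coincide.
\end{proof}

\begin{proposition}\label{modify}
Let $L$ be the closure of a string link, and let $\lambda$ be a cyclic system of homogeneous elements of $K(L)_\Q$ of degree $d\ge2$. Then there are an integer $t>0$ and a link $L'$ with the same $\GP$ as $L$ such that
\[
M(l_j')-M(l_j)=t\lambda_j+\text{terms of degree}>d .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{realize} to $t\lambda$ and $R=K(L)\cap\gamma_{d+1}\Gamma$. By ($*$), we may assume that all $\exp(t\lambda_j)\in K(L)$. Now apply Lemma \ref{stack}.
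\end{proof}

\begin{proof}[Proof of \ref{crit}]
The `only if' part is Proposition \ref{modify} for the unlink.

Conversely, let $L$ and $L'$ be links of the given class with the same $\GP$. Their longitudes lie in $\gamma_{n-1}$ and their relators in $\gamma_n$. By cyclic symmetry, the components $\lambda_j$ of degree $n-1$ of $\log(l_j^{-1}l_j')$ form a cyclic system. By \eqref{same}, $\lambda_j\in\fm$ up to terms of degree $>2k$ in $X_j$. Keep only the part of each $\lambda_j$ for which $X_j\lambda_j$ has the multidegree of $I$. This gives a cyclic system in $\fm$, so $\mu_{L'}(I)-\mu_L(I)=\lambda(I)=0$.
\end{proof}

Any two Lie elements $a,b$ give a cyclic system $\lambda^{a,b}$, the one usually associated with a tree (cf.\ \cite{HM}). To obtain $\lambda_j^{a,b}$, replace each word of $ab$ by the sum of the words $VU$ over all its factorizations $UX_jV$. Thus $\lambda^{a,b}(I)$ is the sum of the coefficients in $ab$ of all cyclic shifts of $I$.

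Up to cyclic shifts of words, $[a',a'']b$ equals $a'[a'',b]$ and also $a''[b,a']$. By induction, the letters of $a$ contribute to $\lambda_j^{a,b}$ an element of the Lie ideal generated by $b$, and vice versa.

Now put $X=X_1$ and $\ad=\ad X$. For $f\in\Q[u,v]$, define $f\cdot(a,b)$ by linearity from
\[
u^\alpha v^\beta\cdot(a,b)=[\ad^\alpha a,\,(-\ad)^\beta b].
\]
Multiplication of $f$ by $u-v$ corresponds to applying $\ad$. If $a$ and $b$ do not involve $X$, the same rule of shifts gives
\begin{equation}\label{tree}
\lambda_1^{a,\,\ad^nb}=(-1)^n\,\Sigma_n\cdot(a,b).
\end{equation}
The other members of this system lie in the ideal generated by $\ad^na$ and $\ad^nb$. For $n\ge k+2$ they therefore lie in $\fm$.

Let $\J\subset\Q[u,v]$ be the ideal generated by $u^{k+2}$, $v^{k+2}$ and all $(u-v)^ef$, where $f$ is a form with $2e+\deg f\ge2k+3$. It is zero in degrees $\le k+1$, and it contains all forms of degree $\ge2k+3$. In an intermediate degree $d$ it is spanned by the multiples of $u^{k+2}$, $v^{k+2}$ and $(u-v)^{2k+3-d}$.

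\begin{lemma}\label{ideal}
a) $\J\cdot(a,b)\subset\fm$ for all $a,b\in\fL$.

b) If $3d\ge4k+5$, then $\J$ contains all forms of degree $d$.

c) If $k=3h$, then $\Sigma_{4h+2}$ is congruent modulo $\J$ to a rational multiple of $(u-v)^{2h}\Sigma_{2h+2}$.
\end{lemma}

\begin{proof}[Proof. (a)]
Write $\fa_j=\fa_j(X)$. Multiples of $u^{k+2}$ and $v^{k+2}$ give elements of $\fm$, because $\ad^{k+2}\fL\subset\fm$.

We claim that every form of degree $2j-1$ gives an element of $\fa_j$. This holds for $u^jv^{j-1}$ and $u^{j-1}v^j$, since $[\fa_j,\fa_{j-1}]\subset\fa_j$. These two monomials span the forms of degree $2j-1$ modulo the multiples of $(u-v)^2$. By induction, those multiples give elements of $\ad^2\fa_{j-1}\subset\fa_j$. This proves the claim.

Let $k+2\le d\le2k+2$ and $j=d-k-1$. A multiple of $(u-v)^{2k+3-d}$ of degree $d$ is $(u-v)^{k+2-j}$ times a form of degree $2j-1$. So it gives an element of $\ad^{k+2-j}\fa_j\subset\ad\fa_{k+1}\subset\fm$.
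\end{proof}

\begin{proof}[(b)]
We may assume that $k+2\le d\le2k+2$. Let $\varphi$ be a functional on forms of degree $d$ that vanishes on $\J$. Since it kills the multiples of $(u-v)^{2k+3-d}$, the function $\alpha\mapsto\varphi(u^\alpha v^{d-\alpha})$ is a polynomial of degree $<2k+3-d$. It has the $2(d-k-1)$ roots $0,\dots,d-k-2$ and $k+2,\dots,d$. If $3d\ge4k+5$, it must vanish.
\end{proof}

\begin{proof}[(c)]
Here $d=4h+1$, so the polynomial in (b) has degree $\le2h+1$ and $2h$ prescribed roots. If $\varphi$ is symmetric in $u,v$, the polynomial is therefore a constant multiple of $\binom\alpha h\binom{d-\alpha}h$. That is, $\varphi$ is a multiple of $\varphi_{hh}$. Since $\J$ is symmetric, a symmetric form of degree $d$ lies in $\J$ if $\varphi_{hh}$ kills it. Both forms in (c) are symmetric, and
\[
\varphi_{hh}\big((u-v)^{2h}\Sigma_{2h+2}\big)=(-1)^h\tbinom{2h}h(2h+2)\ne0 .\qedhere
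\]
\end{proof}

\begin{proof}[Proof of \ref{nonext}. (a)]
Let $J$ be the listed multi-index contained in $I$. It suffices to find a homogeneous cyclic system $\lambda$ in $\fm$ with $\lambda(J)\ne0$. Proposition \ref{modify}, applied to the unlink, then gives a link with $\mu(J)\ne0$. For this link $\Delta(I)\ne0$ or $\mu(I)\ne0$.

(i) Put $n=a+b$, and take the system given by $X_i$ and $\ad^nX_j$. It lies in $\fm$ by \eqref{tree} and Lemma \ref{ideal}a,b. We have $\lambda(J)=\pm\binom na$ if $i\ne j$, and $\lambda(J)=\pm2\binom na$ if $i=j$ and $n$ is even.

(ii) Put $Y=X_2$, and take the system given by $(\ad X)^{k+2}Y$ and $(\ad Y)^{k+2}X$. Both elements lie in $\fm$, hence so does the system. Only two cyclic shifts of $J$ occur in their product, namely $X^{k+2}Y\cdot Y^{k+2}X$ and $YX^{k+2}\cdot XY^{k+2}$. Each has coefficient $1$, so $\lambda(J)=2$.

(iii) Take the system given by $(\ad X)^2Y$ and $(\ad Y)^2X$. Every Lie element of degree $3$ in $X$ and $2$ in $Y$ has the form $f\cdot(Y,Y)$ with $\deg f=3$. For $k=1$ it lies in $\fm$ by Lemma \ref{ideal}a,b. The same holds with $X$ and $Y$ exchanged, so the system lies in $\fm$. Expanding
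\[
(XXY-2XYX+YXX)(YYX-2YXY+XYY),
\]
we find the values $2,-3,-3,12$ on $111222$, $112122$, $112212$, $121212$ respectively. Up to cyclic shifts, these are all the permutations of $111222$.
\end{proof}

\begin{proof}[(b)]
Let $p$ be the prime, and put $m=4$ and $Z=X_4$. Let $\sigma$ be the pure braid with $t$ full twists of the second and third strands, and let $L$ be its closure. For $I=1^n234$ we have $\bar\mu_L(I)=t\Z$. The element $r=[x_2,(x_2x_3)^t]$ lies in $K(L)$. Its logarithm $\rho$ is a polynomial in $t$ without constant term. It involves only $X_2$ and $X_3$, and its part of degree $2$ is $t[X_2,X_3]$.

We have $\Sigma_n=u^{n-p}\Sigma_p+v^p\Sigma_{n-p}$, and $\Sigma_p\equiv(u-v)^{p-1}$ modulo $p$. Both $v^p$ and $u^{n-p}(u-v)^{p-1}$ lie in $\J$, the latter because $n+p-2\ge2k+3$. So $\Sigma_n\equiv pf$ modulo $\J$ for some $f\in\Z[u,v]$.

Let $\Gamma$ act on $\fL$ by conjugation. On $\fL/\fm$ the $(k+2)$th powers of $\ad X$ and $\ad Z$ vanish. So these operators are polynomials in the actions of $x_1^{\pm1}$ and $x_4^{\pm1}$, with denominators dividing $(k+1)!$. Hence there are an integer $c$ prime to $p$ and an element $\omega\in\Z[\Gamma]$, both independent of $t$, such that the system
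\[
\lambda=\tfrac cp\,\lambda^{\rho,\,\ad^nZ}
\]
has $\lambda_1\equiv\omega\rho$ modulo $\fm$. Its other members lie in $\fm$. Since it is cyclic, $[X_1,\lambda_1]\in\fm$ as well. The system starts in degree $n+2$, and $\lambda(I)=\pm ct/p$.

Apply Lemma \ref{realize} with $R=\mu_k\cap\gamma_{n+3}\Gamma$, together with ($*$). For sufficiently divisible $t$ we get a string link $\tau$ that acts trivially on $\Gamma/\mu_k$. Modulo $\mu_k$ its longitudes are $\exp(\omega\rho),1,1,1$.

We claim that, for sufficiently divisible $t$, some power $\exp(\omega\rho)^e$ with $e$ prime to $p$ lies in the normal closure $H$ of $r$. Put $\Lambda=\Z[\Gamma]\rho$. This abelian group is finitely generated, since the action is unipotent. Let $D$ be $p$ times a common denominator of the Campbell--Hausdorff formula in $\fL$. The coefficients of the polynomial $\ad\rho$ lie in the image of $\Q[\Gamma]$, so $[\Lambda,\Lambda]\subset D\Lambda$ for sufficiently divisible $t$.

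Then $\exp\Lambda$ is a finitely generated nilpotent group, and it contains $H$ with finite index. The logarithm induces a homomorphism $\exp\Lambda\to\Lambda/p\Lambda$ whose kernel consists of $p$th powers. Since $H$ maps onto $\Lambda/p\Lambda$, it lies in no normal subgroup of index $p$. By nilpotency its index is prime to $p$, which proves the claim.

Thus the longitudes of $\tau^e$ lie in $K(L)$. By Lemma \ref{stack}, the closure $L'$ of $\sigma\tau^e$ has the same $\GP$ as $L$. But $\mu_{L'}(I)=\pm ect/p\notin t\Z$.
\end{proof}

\section{Cochran's derived invariants}

Let $L=K_1\cup K_2$ have linking number zero. Write $x,y$ for $x_1,x_2$, and $X,Y$ for $X_1,X_2$. Take the infinite cyclic cover of $S^3\setminus K_1$ and remove the preimage of $K_2$. In the first homology of this space, the function $\eta$ of Kojima and Yamasaki \cite{KY} satisfies
\[
A(t)\,[l_2]=\big(A(t)\eta(t)\big)\,[y],
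\]
where $A$ is the Alexander polynomial of $K_1$. Cochran proved that
\[
\eta(t)=\sum_{j\ge1}\pm\beta^j\big((1-t)(1-t^{-1})\big)^j
\]
as power series at $t=1$, with universal signs \cite[Theorem 7.1]{Co}. Exchanging the components gives a second series of derived invariants, to which everything below applies as well.

Put $E(u)=\eta(1+u)=\eta((1+u)^{-1})$. If $\beta^j$ is the first derived invariant that distinguishes two links, then the difference of their series $E$ has order exactly $2j$, and conversely.

\begin{theorem}\label{beta}
The invariant $\beta^j$ can be extracted from $\GP$ if and only if $3j\le2k+2$.
\end{theorem}

The `if' part does not follow from Theorem \ref{ext}, since the lower derived invariants need not vanish. We need the exact effect of the relators. Put $D_E=(E(u)-E(v))/(u-v)$. Conjugation by $x$ multiplies $P_W$ by $\theta=(1+v)/(1+u)$. We disregard terms of degree close to $q$.

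\begin{lemma}\label{eta}
a) $M(l_2)_Y=\eta(\theta)$.

b) If $L'$ has the same $\GP$ as $L$, then there is a Laurent polynomial $\psi$ such that
\[
D_{E'}-D_E\equiv(\theta-1)\psi(\theta)D_E\pmod\J\qquad\text{in degrees}\le2k .
\]
\end{lemma}

\begin{proof}
Thicken the paths defining the two meridians to a disk that meets each component once, and cut along this disk. This presents $L$ as the closure of a string link with the given meridians (cf.\ \cite{HL1}). Its longitudes satisfy $x^{l_1}y^{l_2}=xy$. Thus $[x,l_1]$ is conjugate modulo $\gamma_q$ to the inverse of $r=[y,l_2]$.

Both $l_1$ and $l_2$ have zero exponent sum in $x$. So every word of $M(r)-1$ has at least two letters $Y$, and $M$ is defined on $\pi(L)$ modulo such words. On the group of the cover, $g\mapsto M(g)_Y$ is additive. It sends $y$ to $1$ and converts $t$ into $\theta$. Since $A(\theta)$ is invertible, (a) follows.

The part of $M(r)$ quadratic in $Y$ is that of $YM(l_2)-M(l_2)Y$. By (a),
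\[
M(r)_{YY}=\eta(1+v)-\eta\big((1+u)^{-1}\big)=E(v)-E(u).
\]
Comparing $[x,l_1]$ with $r^{-1}$, we get first $(1-\theta)M(l_1)_Y=0$, and then $(1-\theta)M(l_1)_{YY}=E(u)-E(v)$. Since $1-\theta=(u-v)/(1+u)$, this gives
\[
M(l_1)_{YY}=(1+u)D_E,\qquad M(r)_{YY}=(\theta-1)(1+u)D_E .
\]
The same holds for $L'$, with meridians corresponding to those of $L$.

By \eqref{same}, $l_1'$ is the product of $l_1$, conjugates of $r^{\pm1}$, an element of $\mu_k$ and an element of $\gamma_{2k+1}A_1$. The conjugates of $r^{\pm1}$ change $M(l_1)_{YY}$ by $\psi(\theta)M(r)_{YY}$ for some Laurent polynomial $\psi$. The last factor has no effect in degrees $\le2k$. In these degrees the element of $\mu_k$ has no effect modulo $\J$, by Lemmas \ref{magnus} and \ref{forms}; note that the words of $\fM_2$ have at least three letters $Y$. Dividing by $1+u$ gives (b).
\end{proof}

\begin{proof}[Proof of \ref{beta}]
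\emph{The `if' part.} Suppose that $L$ and $L'$ have the same $\GP$, and that $E'-E$ has order $2j$, where $3j\le2k+2$. Put $d=2j-1$, so that $3d\le4k+1$ and $d\le2k$. The left side of the congruence in Lemma \ref{eta}b starts with a nonzero multiple of $\Sigma_{d+1}$.

This form is not in $\J$. For $d\le k+1$ this is clear. For larger $d$, the functional $\varphi_{hh}$ with $h=d-k-1$ is $d$-admissible, and it is nonzero on $\Sigma_{d+1}$ by \eqref{binom}. So the component of degree $d$ of the right side is not in $\J$ either.

In particular, the right side is nonzero. It equals $(u-v)^pD_E$ times a unit of $\Q[[u,v]]$, for some $p\ge1$. Let $n$ be the order of $E$. The leading form of the right side is a nonzero multiple of
\[
f=(u-v)^p\Sigma_n=(u-v)^{p-1}(u^n-v^n),
\]
which has degree $d_0=p+n-1\le d$. If $n\ge k+2$ or $2p+n-1\ge2k+3$, then every component of the right side lies in $\J$. Hence
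\[
n\le k+1,\qquad p\le2k+2-d_0 .
\]
In degree $d_0$ the congruence gives $f+c\,\Sigma_{d_0+1}\in\J$ for some $c\in\Q$, possibly zero. We show that this is impossible.

The form $f+c\,\Sigma_{d_0+1}$ is nonzero, since $u-v$ divides $f$ but not $\Sigma_{d_0+1}$. So $d_0\ge k+2$. Put $h=d_0-k-1$, and note that $h=p+n-k-2\le p-1$. Choose $s\in\{2k+1-d_0,\,2k+2-d_0\}$ of the same parity as $p$. Then $p\le s\le d_0$, so $e=s-p+1$ is odd and $1\le e\le n$. Also $s\ge2h+2$, because $3d_0\le4k+1$. Thus $\varphi_{s-b,\,b}$ is $d_0$-admissible for both $b=h$ and $b=h+1$.

By \eqref{binom}, these two functionals agree on $\Sigma_{d_0+1}$. So they must agree on $f$. The part of degree $s$ of $f(1+\xi_1,1+\xi_2)$ is $\binom ne(\xi_1-\xi_2)^{p-1}(\xi_1^e-\xi_2^e)$. Since $e$ is odd,
\[
\varphi_{s-b,\,b}(f)=(-1)^b\binom ne\left[\binom{p-1}b+\binom{p-1}{b-e}\right].
\]
This is nonzero for $b=h$. For $b=h+1$ it is zero or has the opposite sign. This is a contradiction.

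\emph{The `only if' part.} Let $\lambda^{(n)}$ be the cyclic system given by $Y$ and $\ad^nY$, where $n$ is even. By \eqref{tree},
\[
\lambda^{(n)}=\big(\Sigma_n\cdot(Y,Y),\ 2\ad^nY\big).
\]
It suffices to find a link $L$ of linking number zero such that both members of $\lambda^{(2j)}$ lie in $K(L)_\Q$. Proposition \ref{modify} then gives a link $L'$ with the same $\GP$, and $E'-E$ has order $2j$ by Lemma \ref{eta}a.

If $3j\ge2k+3$, then $2j\ge k+2$, so the second member lies in $\fm$. If $3j\ge2k+4$, so does the first, by Lemma \ref{ideal}a,b. In that case we take the unlink.

It remains to treat $3j=2k+3$, that is, $k=3h$ and $2j=4h+2$. Put $\lambda=\lambda^{(2h+2)}$, and let $\fr$ be the ideal generated by $[X,\lambda_1]=-[Y,\lambda_2]$. Apply Lemma \ref{realize} to $t\lambda$ and $R=\Gamma\cap\exp\fr$, and let $L$ be the closure of the resulting string link. We have $\log[x,l_1]\equiv t[X,\lambda_1]$ modulo $[\fr,\fL]$. By nilpotency this element generates $\fr$, so $\fr\subset K(L)_\Q$. In particular, $K(L)_\Q$ contains
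\[
\ad^{2h}\lambda_1=(u-v)^{2h}\Sigma_{2h+2}\cdot(Y,Y).
\]
By Lemma \ref{ideal}a,c, it therefore contains $\Sigma_{4h+2}\cdot(Y,Y)$.
\end{proof}

We end with the cases that we have not settled. By Theorem \ref{main}e, residue-valued invariants with one frequent index enter the gap at $k+o(k)$ entries of that index. They do so at exactly $k+3$ entries if $k\ge2$ and one of $k+2$, $k+3$ is prime. The two arithmetic conditions in \ref{main}e are not complementary, however. Theorem \ref{main} also leaves undecided some multi-indices with two frequent indices when $k\ge2$, and the two-component case where $r(I)$ is odd and is the least integer above $\frac{4k+7}3$.

\begin{problem}\label{problem}
a) Suppose that there is a prime power in $[2k+5-n,\,n]$. Is there a $\bar\mu(I)$ that cannot be extracted from $\GP$, in which one index occurs $n$ times and the others at most $k+1$ times?

b) Express the criterion of Theorem \ref{crit} directly in terms of the word $I$.
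\end{problem}

\begin{thebibliography}{MR2}

\bibitem[Co]{Co} T. D. Cochran, \emph{Geometric invariants of link cobordism}, Comment. Math. Helv. \textbf{60} (1985), 291--311.

\bibitem[FY]{FY} T. Fleming and A. Yasuhara, \emph{Milnor's isotopy invariants and generalized link homotopy}, arXiv:math/0511477.

\bibitem[HL1]{HL1} N. Habegger and X.-S. Lin, \emph{The classification of links up to link-homotopy}, J. Amer. Math. Soc. \textbf{3} (1990), 389--419.

\bibitem[HL2]{HL2} N. Habegger and X.-S. Lin, \emph{On link concordance and Milnor's $\bar\mu$ invariants}, Bull. London Math. Soc. \textbf{30} (1998), 419--428.

\bibitem[HM]{HM} N. Habegger and G. Masbaum, \emph{The Kontsevich integral and Milnor's invariants}, Topology \textbf{39} (2000), 1253--1289.

\bibitem[KY]{KY} S. Kojima and M. Yamasaki, \emph{Some new invariants of links}, Invent. Math. \textbf{54} (1979), 213--228.

\bibitem[Lin]{Lin} X.-S. Lin, \emph{Null $k$-cobordant links in $S^3$}, Comment. Math. Helv. \textbf{66} (1991), 333--339.

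\bibitem[Me]{Me} S. A. Melikhov, \emph{Topological isotopy and finite type invariants}, arXiv:2406.09331.

\bibitem[MM]{MM} S. A. Melikhov and R. V. Mikhailov, \emph{$n$-quasi-isotopy: III. Engel conditions}, arXiv:math/0201022.

\bibitem[MR1]{MR1} S. A. Melikhov and D. Repov\v s, \emph{$n$-Quasi-isotopy: I. Questions of nilpotence}, J. Knot Theory Ramifications \textbf{14} (2005); arXiv:math/0103113.

\bibitem[MR2]{MR2} S. A. Melikhov and D. Repov\v s, \emph{$n$-Quasi-isotopy: II. Comparison}, J. Knot Theory Ramifications \textbf{14} (2005); arXiv:math/0103114.

\bibitem[Mi]{Mi} J. Milnor, \emph{Isotopy of links}, Algebraic Geometry and Topology (a symposium in honor of S. Lefschetz), Princeton Univ. Press, 1957, 280--306.

\bibitem[Na]{Na} J. Nagura, \emph{On the interval containing at least one prime number}, Proc. Japan Acad. \textbf{28} (1952), 177--181.

\bibitem[Orr]{Orr} K. E. Orr, \emph{Homotopy invariants of links}, Invent. Math. \textbf{95} (1989), 379--394.

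\bibitem[Se]{Se} D. Segal, \emph{Polycyclic Groups}, Cambridge Univ. Press, 1983.

\end{thebibliography}

\end{document}
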